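\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\clac}{\mathscr C}
\newcommand{\lid}{\chi_{lid}}
\newcommand{\ctd}{\chi^{\mathrm{td}}}
\newenvironment{proofof}[1]{\par\noindent\textbf{Proof of #1.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Polynomial bounds for locally identifying colorings\\ of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is \emph{locally identifying} when adjacent vertices with different closed neighborhoods have different sets of colors on these neighborhoods. Gon\c{c}alves, Parreau and Pinlou showed that $6^{\binom q3}$ colors suffice for a graph that has a low tree-depth coloring of parameter $3$ with $q$ colors, and hence that boundedly many suffice in a class of bounded expansion. We lower their bound to $q(q-1)^2$ and show that this is optimal up to a factor $2+o(1)$. We also determine exactly which subgraph-closed classes of bounded degeneracy need only boundedly many colors. For planar graphs we reduce the bound from $1280$ to $32$. Finally, $O(n^2\log n)$ colors suffice for $K_n$-minor-free graphs, and $3\omega$ colors suffice for chordal graphs.
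\end{abstract}

\section{Introduction}

A \emph{locally identifying coloring}, or \emph{lid-coloring}, of a graph $G$ is a proper vertex coloring $c$ such that $c(N[u])\neq c(N[v])$ for every edge $uv$ with $N[u]\neq N[v]$. The least number of colors in such a coloring is the \emph{lid-chromatic number} $\lid(G)$.

The notion is due to Esperet et al.~\cite{EGMOP12}, who treated bipartite graphs, $k$-trees and outerplanar graphs, among others. Later papers deal with bounded degree~\cite{FHLPP12}, graphs with few $P_4$'s~\cite{MS18} and graph products~\cite{BKR23}. The work closest to ours is that of Gon\c{c}alves, Parreau and Pinlou~\cite{GPP13}. They proved that $\lid$ is bounded on every class of bounded expansion, through the inequality
\[
\lid(G)\le 6^{\binom q3},\qquad q=\ctd_3(G).
\]
They also gave a recursion for minor closed classes, which yields $1280$ for planar graphs and $2^{O(n^2\log n)}$ for $K_n$-minor-free graphs. To our knowledge, none of these three bounds has been improved.

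In Section~\ref{sec:exp}, we prove that the largest lid-chromatic number of a graph with $\ctd_3\le q$ is $\Theta(q^3)$. We then replace bounded expansion by a condition that is both necessary and sufficient among subgraph-closed classes of bounded degeneracy.

In Section~\ref{sec:minor}, we give polynomial bounds for minor closed classes and the bound $32$ for planar graphs.

In Section~\ref{sec:chordal}, we prove $\lid\le3\omega$ for chordal graphs. The bound $2\omega$ conjectured in~\cite{EGMOP12} is not reached.

The tools used in these sections are gathered first.

\section{Notation and preliminary results}

Graphs are finite and simple. A vertex $u$ \emph{sees} the colors of $c(N[u])$, and $c$ \emph{separates} $u$ and $v$ if they see different sets of colors. Two vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. A vertex \emph{distinguishes} $u$ and $v$ if it lies in exactly one of $N[u]$ and $N[v]$. A coloring $c$ \emph{refines} $\alpha$ if every color class of $c$ is contained in a class of $\alpha$. Refining keeps a coloring proper and keeps separated pairs separated. For a class $\clac$, we write $\chi(\clac)$ and $\lid(\clac)$ for the suprema over $\clac$.

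The \emph{$2$-subdivision} $H^{(2)}$ is obtained by replacing each edge $xy$ of $H$ with a path $xuvy$. We use two facts from~\cite{EGMOP12}. The second holds because $u$ and $v$ can be separated only if $x$ and $y$ have different colors.

\begin{proposition}[\cite{EGMOP12}]\label{prop:known}
Every bipartite graph has a lid-coloring with at most $4$ colors. Every graph $H$ satisfies $\lid(H^{(2)})\ge\chi(H)$.
\end{proposition}

A \emph{splitter} of a clique $K$ is a vertex outside $K$ that is adjacent to some but not all vertices of $K$. Bondy's theorem~\cite{B72}, which is also used in~\cite{EGMOP12,GPP13}, shows that $|K|-1$ splitters suffice to distinguish all non-twin pairs of $K$. We need the following form of it.

\begin{lemma}\label{lem:bondy}
For every nonempty clique $K$ there are a proper subset $K'\subset K$ and splitters $w(u)\in N(u)$, for $u\in K'$, such that any two non-twin vertices of $K$ are distinguished by some $w(u)$.
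\end{lemma}

\begin{proof}
If $K$ has no splitter, take $K'=\emptyset$. Otherwise take a splitter $x$ and apply induction to $K_1=K\cap N(x)$ and to $K\setminus K_1$. Then put $w(u)=x$ for one vertex $u\in K_1\setminus K_1'$.
\end{proof}

Given a proper coloring $\alpha$, we denote its classes by $V_1,V_2,\dots$ and put $N_i[u]=N[u]\cap V_i$. Declare $u$ and $v$ equivalent if, for each $i$, the sets $N_i[u]$ and $N_i[v]$ are equal or both have at least two elements. The equivalence classes are the \emph{clusters} of $\alpha$. Since $N_{\alpha(u)}[u]=\{u\}$, every cluster is a clique. If a cluster $K$ has a splitter in $V_i$, then $|N_i[u]|\ge2$ for all $u\in K$, and so $K\cap V_i=\emptyset$.

\begin{lemma}\label{lem:cluster}
Let $c$ be a refinement of $\alpha$ such that, for all $i$:
\begin{itemize}
\item[(P1)] if $|N_i[u]|\ge2$, then $|c(N_i[u])|\ge2$;
\item[(P2)] if $uv$ is an edge, $N_i[u]=\{x\}$, $N_i[v]=\{y\}$ and $x\ne y$, then $c(x)\ne c(y)$.
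\end{itemize}
Then $c$ separates any two adjacent vertices that lie in different clusters.
\end{lemma}

\begin{proof}
For such vertices $u,v$ there is an $i$ with $N_i[u]\ne N_i[v]$ and, say, $|N_i[u]|\le1$. We claim that $c(N_i[u])\ne c(N_i[v])$. This is clear if one of the two sets is empty. It follows from (P1) if $|N_i[v]|\ge2$, and from (P2) otherwise.
\end{proof}

Note that the vertices $u$ and $v$ in (P2) necessarily lie outside $V_i$.

\section{Bounded expansion classes of graphs}\label{sec:exp}

The \emph{tree-depth} of an edgeless graph is $1$. A graph has tree-depth at most $k+1$ if each component is a single vertex or has a vertex whose removal leaves tree-depth at most $k$. Thus tree-depth at most $2$ means being a star forest. Let $\ctd_p(G)$ be the least number of colors in a coloring of $G$ where any $i\le p$ classes induce tree-depth at most $i$. Ne\v set\v ril and Ossona de Mendez~\cite{NO08} proved that a class has bounded expansion if and only if every $\ctd_p$ is bounded on it.

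Our main bound is the following.

\begin{theorem}\label{thm:cubic}
If $q\ge3$ and $\ctd_3(G)\le q$, then $\lid(G)\le q(q-1)^2$.
\end{theorem}

The exponent cannot be lowered. The examples are the subdivided cliques of~\cite{EGMOP12}. Such graphs are also a standard source of examples for low tree-depth colorings~\cite{NO12}.

\begin{proposition}\label{prop:lower}
For every $q\ge5$ there is a graph $G$ with $\ctd_3(G)\le q$ and $\lid(G)\ge\frac12(q-2)(q-3)(q-4)$.
\end{proposition}

\begin{corollary}
The maximum of $\lid(G)$ over all graphs with $\ctd_3(G)\le q$ lies between $(\frac12-o(1))q^3$ and $q^3$.
\end{corollary}

We have not determined the leading constant. The next theorem says that, in sparse classes, $2$-subdivisions are the only obstruction. It parallels Dvo\v r\'ak's description of bounded acyclic chromatic number by $1$-subdivisions~\cite{D08}.

\begin{theorem}\label{thm:char}
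Let $\clac$ be a class of bounded degeneracy that is closed under subgraphs. Then $\lid(\clac)$ is finite if and only if the graphs $H$ with $H^{(2)}\in\clac$ have bounded chromatic number.
\end{theorem}

The subgraph closure of a class of bounded expansion satisfies this condition. So do many other classes, such as the subgraphs of $4$-subdivisions of arbitrary graphs. We make no claim about classes of unbounded degeneracy.

Both upper bounds use the same auxiliary graphs. Fix a proper coloring $\alpha$ of $G$. An edge between $V_i$ and $V_j$ is \emph{isolated} if it forms a component of $G[V_i\cup V_j]$. For each such edge whose ends are not twins in $G$, choose a distinguishing vertex $w$, and name the ends $u,v$ so that $w\in N(u)\setminus N[v]$. Then $w\in V_l$ for some $l\notin\{i,j\}$. Join $w$ to every $y\in N_l[v]$. The edges obtained for given $l$ and $\{i,j\}$ form a graph $F_{l,ij}$ on $V_l$, and each of them comes from a path $wuvy$ of $G$.

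If a refinement of $\alpha$ is proper on all the graphs $F_{l,ij}$, then it separates the ends of every isolated edge unless they are twins. Indeed, $u$ sees the color of $w$ and $v$ does not.

\medskip
\begin{proofof}{Theorem~\ref{thm:cubic}}
Let $\alpha$ be a coloring with $q$ colors witnessing $\ctd_3(G)\le q$.

We claim that each $F_{l,ij}$ is a star forest. Consider a component of $G[V_l\cup V_i\cup V_j]$. It has a vertex $r$ whose removal leaves a star forest, so every path $wuvy$ in the component contains $r$. If $r\in V_l$, then all edges of $F_{l,ij}$ arising in the component contain $r$. Otherwise $r\in\{u,v\}$. As $r$ lies on at most one isolated edge between $V_i$ and $V_j$, all these edges then contain the same vertex $w$. This proves the claim.

Next, for each $u\in V_i$ with $|N_l[u]|\ge2$, join two vertices of $N_l[u]$. Since $G[V_i\cup V_l]$ is a star forest, these edges form a matching $M_{l,i}$ on $V_l$.

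Let $F_l$ be the union of the $\binom{q-1}2$ forests $F_{l,ij}$ and the $q-1$ matchings $M_{l,i}$. A subgraph of $F_l$ with $n\ge1$ vertices has at most
\[
\binom{q-1}2(n-1)+\frac{(q-1)n}2<\frac{(q-1)^2n}2
\]
edges. Hence $F_l$ has a proper coloring with $(q-1)^2$ colors. Using disjoint palettes for the $q$ classes, we obtain a refinement of $\alpha$ with $q(q-1)^2$ colors.

Isolated edges are handled by the graphs $F_{l,ij}$. If an edge $uv$ is not isolated, then one end, say $u$, has at least two neighbors in the class $V_l$ of the other end. Now $u$ sees at least two colors on $V_l$, because of $M_{l,\alpha(u)}$, while $v$ sees only its own color there.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:lower}}
Put $r=q-2$, $m=\binom{r-1}2$ and $G=K_{rm}^{(2)}$. By Proposition~\ref{prop:known}, $\lid(G)\ge rm$, which is the required value. It remains to color $G$ with the $q$ colors $1,\dots,r,a,b$.

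Split the original vertices into sets $B_1,\dots,B_r$ of size $m$, and give color $l$ to $B_l$. The complete graph on $B_l$ has a proper edge coloring with $m$ labels. As labels, use the pairs $\{i,j\}\subseteq\{1,\dots,r\}\setminus\{l\}$. The two subdivision vertices of an edge labeled $\{i,j\}$ receive colors $i$ and $j$. Those of an edge between different sets $B_l$ receive $a$ and $b$.

This coloring is proper. An original vertex and the two subdivision vertices of an incident edge always have three different colors, so any two classes induce a star forest.

Now take a component of the graph induced by three classes. If it contains at most one original vertex, then it is a vertex, an edge, or a spider with legs of length at most $2$. Its tree-depth is then at most $3$.

Otherwise it contains a whole subdivided edge $xuvy$. Edges between different sets $B_l$ carry four colors. Hence $x,y\in B_l$ for some $l$, and the three colors are $l,i,j$, where $\{i,j\}$ is the label of $xy$. No other edge at $x$ or $y$ has this label. The rest of the component therefore consists of leaves attached to $x$ or $y$, and removing $u$ leaves a star forest.
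\end{proofof}

\begin{proofof}{Theorem~\ref{thm:char}}
Necessity follows from Proposition~\ref{prop:known}. Conversely, suppose that the graphs of $\clac$ are $d$-degenerate and that $\chi(H)\le h$ whenever $H^{(2)}\in\clac$. Take $G\in\clac$, a proper coloring $\alpha$ with $d+1$ colors, and an orientation of $G$ with out-degrees at most $d$.

We first bound $\chi(F_{l,ij})$. For each edge $wy$ of this graph, fix a path $wuvy$ that produces it.

Consider the edges $wy$ for which $vy$ is oriented towards $y$. Each isolated edge produces at most $d$ of them. They can thus be split into $d$ graphs, each containing at most one edge produced by any given isolated edge. The isolated edges between $V_i$ and $V_j$ are pairwise disjoint and avoid $V_l$. So the $2$-subdivision of each of these $d$ graphs is a subgraph of $G$, and each graph is $h$-colorable.

Orient every other edge $wy$ from $y$ to $w$. The vertex $y$ has at most $d$ out-neighbors $v$ in $G$, and each of them determines $w$. These edges therefore have out-degrees at most $d$ and form a $(2d+1)$-colorable graph. Altogether, $\chi(F_{l,ij})\le(2d+1)h^d$.

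Take the product of $\alpha$, an optimal proper coloring of each $F_{l,ij}$, and a lid-coloring with $4$ colors of each bipartite graph $G[V_i\cup V_j]$. Each factor is extended by one new color outside its domain. The number of colors depends only on $d$ and $h$. Isolated edges are handled by the graphs $F_{l,ij}$. The ends of any other edge are not twins in the corresponding bipartite graph, so they are separated as well.
\end{proofof}

\section{Minor closed classes of graphs}\label{sec:minor}

The bound of~\cite{GPP13} for minor closed classes comes from an induction on the excluded clique. The next two bounds need no induction.

\begin{theorem}\label{thm:chi}
Every proper minor closed class $\clac$ satisfies $\lid(\clac)\le\chi(\clac)^3$.
\end{theorem}

\begin{theorem}\label{thm:density}
Let $d\ge1$ be an integer. If every minor of $G$ has average degree at most $d$, then $\lid(G)\le130d^2$.
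\end{theorem}

Graphs with no $K_n$ minor have average degree $O(n\sqrt{\log n})$~\cite{K84,T84}. Graphs of tree-width at most $k$ have average degree at most $2k$. We deduce:

\begin{corollary}
We have $\lid=O(n^2\log n)$ for $K_n$-minor-free graphs, and $\lid=O(k^2)$ for graphs of tree-width $k$.
\end{corollary}

For planar graphs Theorem~\ref{thm:chi} gives $64$. Using the embedding saves a factor of two.

\begin{theorem}\label{thm:planar}
Every planar graph $G$ satisfies $\lid(G)\le32$. If $G$ is also $3$-colorable, then $\lid(G)\le12$.
\end{theorem}

The second statement covers outerplanar graphs, for which the bound in~\cite{EGMOP12} is $20$. We do not claim that the bounds of this section are tight. The lower bounds we know come from powers of paths~\cite{EGMOP12}: they are $8$ for planar graphs and $2n-2$ for $K_n$-minor-free graphs.

The proofs contract vertices into chosen neighbors and color the resulting minor. This device is familiar from conflict-free coloring; see for instance~\cite{FLRS23,JLS26}.

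\medskip
\begin{proofof}{Theorem~\ref{thm:chi}}
Let $G\in\clac$ and $k=\chi(\clac)$, and let $\alpha$ be a proper $k$-coloring of $G$. Apply Lemma~\ref{lem:bondy} to each cluster, and call the vertices $w(u)$ the \emph{selected} splitters of that cluster.

For each $i$, form a minor on $V_i$ as follows. Every $u\notin V_i$ with a neighbor in $V_i$ is contracted into such a neighbor, namely into $w(u)$ if this vertex is defined and lies in $V_i$. The remaining vertices outside $V_i$ are deleted. Let $\gamma$ be a proper $k$-coloring of each of these minors. Then $(\alpha,\gamma)$ satisfies (P1) and (P2). Moreover, distinct selected splitters of one cluster that lie in $V_i$ are adjacent in the minor, because the cluster is a clique.

Hence a class $U$ of $(\alpha,\gamma)$ contains at most one selected splitter of each cluster $K$. If it contains one, say $w$, then $K\cap U=\emptyset$, and we contract $K$ into $w$. Delete all other vertices outside $U$, and let $\beta$ be a proper $k$-coloring of the resulting minor on $U$.

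In $c=(\alpha,\gamma,\beta)$, the color of a selected splitter of $K$ occurs only once in $N[K]$. So $c$ separates all non-twin pairs of $K$. Lemma~\ref{lem:cluster} deals with the other edges.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:density}}
Orient $G$ with out-degrees at most $d$. For each edge with non-twin ends, choose an ordering $(u,v)$ of its ends with $N[u]\not\subseteq N[v]$. Whenever possible, choose it so that the edge is directed from $v$ to $u$. If this is impossible, then $N[v]\subseteq N[u]$. For fixed $v$, such vertices $u$ form a clique with $v$, so there are at most $d$ of them. Thus each vertex comes second in at most $2d$ pairs.

For each non-isolated vertex $u$, fix $w_u\in N(u)$ with at most $d$ neighbors in $N(u)$. If $w_u\notin N[v]$, call the pair $(u,v)$ \emph{regular} and let $w_u$ be its \emph{witness}. Otherwise take any vertex of $N(u)\setminus N[v]$ as witness. Each vertex comes first in at most $d+1\le2d$ irregular pairs.

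Split the regular pairs into $2d$ families in which no vertex comes second twice. By K\H onig's edge coloring theorem, the irregular pairs split into $2d$ families in which no vertex comes first twice or second twice. In each of these $4d$ families, $v$ determines $u$, and $u$ determines the witness $w$.

For one family, let $F$ be the graph of all edges $wx$, where $w$ is the witness of a pair $(u,v)$ and $x\in N[v]\setminus\{u\}$. Fix a vertex set $Z$. Label the vertices of $G$ independently by $0,1,2$ with probabilities $\frac12,\frac14,\frac14$. Call the vertices of $Z$ labeled $0$ \emph{roots}, and form a minor on the roots:
\begin{itemize}
\item contract each first vertex $u$ labeled $1$ into its witness, if that witness is a root;
\item for each pair $(u,v)$ with $u$ so contracted and $v$ labeled $2$, contract $v$ into the same root;
\item delete all other non-root vertices.
\end{itemize}
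An edge $wx$ of $F[Z]$ appears in this minor with probability at least $1/16$ if $x=v$, and at least $1/64$ otherwise. The expected number of edges of the minor is at most $d|Z|/4$. So $F[Z]$ has at most $16d|Z|$ edges.

It follows that the union of $G$ and the $4d$ graphs $F$ is $(128d^2+d)$-degenerate, and hence $130d^2$-colorable. In a proper coloring of this union, $u$ sees the color of the witness of $(u,v)$ and $v$ does not.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:planar}}
Let $\alpha$ be a proper $4$-coloring of $G$. A cluster with a splitter avoids a color class, so it has at most three vertices. Call it a \emph{triple} if it consists of three pairwise non-twin vertices. All outside neighbors of a triple have the one color that is missing from it. Any other cluster with a splitter has exactly two classes of twins, and we select one of its splitters arbitrarily.

\smallskip
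\emph{Selecting the splitters of triples.} For each $l$, we define a $2$-coloring $\gamma$ of $V_l$ by the usual argument for planar hypergraphs. Contract each triple that has at least three splitters in $V_l$, and keep only its edges to three of them. Delete all other vertices outside $V_l$. Replace each contracted vertex by a triangle on its three neighbors. The resulting graph is planar. Color it with four colors and merge these in pairs to get $\gamma$. Then the splitters of such a triple are not monochromatic under $\gamma$.

A splitter of a triple distinguishes one vertex from the other two; call that vertex its \emph{type}. At least two types occur, and two splitters of different types distinguish all three pairs. If the triple has exactly two splitters, select both. Otherwise, type and $\gamma$ are both non-constant on its splitters. So some two splitters differ in both respects, and we select them.

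\smallskip
\emph{A planar graph on each class.} Fix a class $U\subseteq V_l$ of $(\alpha,\gamma)$. Call a cluster \emph{single} or \emph{double} if it has respectively one or two selected splitters in $U$. These clusters avoid $V_l$, and each of their vertices has at least two neighbors in $V_l$.

Delete $V_l\setminus U$ from a plane drawing of $G$, and keep only the following edges:
\begin{itemize}
\item all edges with an end in $U$;
\item the edges joining two vertices that each have exactly one neighbor in $V_l$;
\item the three edges of each double cluster;
\item in each single cluster, a spanning star centered at a neighbor of its selected splitter in $U$.
\end{itemize}
A leaf $v$ of one of these stars now has exactly one neighbor outside $U$. If $v$ has at least two neighbors in $U$, then two edges $vy,vy'$ with $y,y'\in U$ are consecutive around $v$. Add the edge $yy'$, drawn alongside the path $yvy'$. The paths used for different leaves are edge-disjoint and their middle vertices lie outside $U$, so the drawing remains plane.

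Now contract as follows.
\begin{enumerate}
\item Contract each single cluster into its selected splitter in $U$.
\item A double cluster $K$ has only two splitters, so its other outside neighbors are adjacent to all of $K$. The two splitters have distinct nonempty neighborhoods in $K$. We can thus contract two different vertices of $K$, one into each splitter. Contract the third vertex into a common neighbor of $K$ in $U$, if there is one.
\item Contract every vertex outside $U$ that is in no single or double cluster into a neighbor in $U$, if it has one.
\end{enumerate}
Delete whatever remains outside $U$, and let $\beta$ be a proper $4$-coloring of the resulting planar graph on $U$.

\smallskip
\emph{Verification.} The coloring $c=(\alpha,\gamma,\beta)$ uses at most $32$ colors. By steps 1 and 2, the color of a selected splitter of a cluster $K$ occurs only once in $N[K]$. Hence $c$ separates the non-twin pairs inside clusters. It remains to check (P1) and (P2).

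In (P2), we may assume that $x$ and $y$ lie in the same class $U$. The edge $uv$ was kept, and step 3 turns it into the edge $xy$.

In (P1), we may assume that $N_l[u]$ lies in one class $U$. If $u$ is in no single or double cluster, step 3 joins one vertex of $N_l[u]$ to all the others. Suppose now that $u$ is in such a cluster $K$. If $N_l[u]$ contains a selected splitter of $K$, its color is unique in $N_l[u]$, and we are done. If not, there are two possibilities. If $K$ is single, then $u$ is a leaf of its star, and the added edge $yy'$ gives (P1). If $K$ is double, then $N_l[u]$ is the set of common neighbors of $K$, and step 2 joins one of them to all the others.

Finally, if $G$ is $3$-colorable, take $\alpha$ with three colors. There are then no triples, so $\gamma$ can be constant and $12$ colors suffice.
\end{proofof}

\section{Chordal graphs}\label{sec:chordal}

Esperet et al.~\cite{EGMOP12} conjectured that $\lid(G)\le2\omega(G)$ for chordal $G$. They proved this for $k$-trees, where it is tight, and for interval graphs and split graphs. For general chordal graphs, the bounds that follow from~\cite{GPP13} are superpolynomial in $\omega(G)$. We come within a factor $3/2$ of the conjecture.

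\begin{theorem}\label{thm:chordal}
Every chordal graph $G$ satisfies $\lid(G)\le3\omega(G)$.
\end{theorem}

As in the proof for $k$-trees in~\cite{EGMOP12}, we reserve colors that certain vertices will not see. We use two standard facts (see~\cite{G74}). First, the maximal cliques of a chordal graph can be indexed as $B_x$ by the nodes $x$ of a tree so that each set $R_v=\{x: v\in B_x\}$ is a subtree. Second, subtrees of a tree that cover each node at most $m$ times can be colored with $m$ colors so that intersecting subtrees get different colors.

\medskip
\begin{proofof}{Theorem~\ref{thm:chordal}}
Put $k=\omega(G)$. Root the tree, write $x^-$ for the parent of $x$, and put $R_T=\bigcup_{v\in T}R_v$. A vertex $v$ is \emph{born} at the top node of $R_v$. Let $A_x$ be the set of vertices born at $x$. By maximality of the cliques, $A_x\ne\emptyset$, and for each non-root node $x$ we can fix $p_x\in B_{x^-}\setminus B_x$.

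\smallskip
\emph{Step 1: blocks.} We maintain subtrees $D_v\supseteq R_v$, each with the same top node as $R_v$, such that $L(y)=|\{v:y\in D_v\}|$ is at most $k$ for all $y$. We say that $v$ \emph{exits} at $z$ if $z^-\in D_v$ and $z\notin D_v$. Some exits are \emph{marked}, and $\rho(z)$ is the number of marked exits at $z$. Initially $D_v=R_v$ and all exits are marked. At all times,
\begin{equation}\label{eq:load}
L(z)-L(z^-)\le|A_z|-\rho(z).
\end{equation}
For a proper ancestor $s$ of $y$, let $\phi(s,y)$ be the sum of $|A_z|-\rho(z)$ over the nodes $z\ne s$ of the path from $s$ to $y$. By~\eqref{eq:load}, $\phi(s,y)\ge L(y)-L(s)$.

We partition each $A_x$ into \emph{blocks}, one block at a time. Let $Q\ne\emptyset$ be the set of vertices of $A_x$ not yet in a block. A node $y$ \emph{obstructs} a set $T\subseteq Q$ if $B_y$ meets $T$ and $|T\setminus B_y|>k-L(y)$. Start with $T=Q$. While $T$ is obstructed, choose an obstructing node $y$ with $L(y)$ maximum and replace $T$ by $T\setminus B_y$. The final set $T$ is nonempty and is the new block.

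A node that obstructs a set also obstructs its supersets, so the chosen values $L(y)$ never increase. The last replacement therefore shows that every chosen node $y$ satisfies $|T|>k-L(y)$. Hence, for each $a\in Q\setminus T$,
\begin{equation}\label{eq:peel}
\text{some node }y\in R_a\setminus R_T\text{ has }L(y)\ge k-|T|+1.
\end{equation}

Next, run the following procedure on $T$. On input $T'\subseteq T$, it returns a vertex of $T'$. If all $R_v$ with $v\in T'$ coincide, it returns any vertex. Otherwise let $z$ be a node closest to $x$ such that $\emptyset\ne T'\cap B_z\ne T'$; note that $T'\subseteq B_{z^-}$. Call the procedure on $T'\cap B_z$ and on $T'\setminus B_z$, and return the result of the first call. For the result $v$ of the second call, put $z_v=z$ and choose a \emph{witness} $w_v\in A_z$. This witness is adjacent to all of $T'\cap B_z$ and to no vertex of $T'\setminus B_z$.

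The vertex $\ell$ returned for $T$ is the \emph{leader} of $T$. Update the subtrees and marks:
\begin{itemize}
\item $D_\ell=R_T$, and all exits of $\ell$ are marked;
\item if $w_v$ is defined, $D_v$ is $R_T$ with $z_v$ and its descendants removed, and only the exit at $z_v$ is marked;
\item every other $v\in T$ keeps $D_v=R_v$ and has no marked exit.
\end{itemize}
Since $T$ is not obstructed, $L\le k$ still holds. No value $\rho(z)$ increases. Indeed, a vertex $v$ with $z_v=z$ already had a marked exit at $z$. If instead $z^-\in R_T$ and $z\notin R_T$, the number of marked exits of $T$ at $z$ drops from $|T\cap B_{z^-}|$ to $1$. Thus $\phi$ never decreases.

Take $a$ and $y$ as in~\eqref{eq:peel}, and let $s$ be the last node of $R_T$ on the path from $x$ to $y$. Before the update, $L(s)\le k-|T\setminus B_s|$, and so $\phi(s,y)\ge1-|T\cap B_s|$. The update increases $\phi(s,y)$ by $|T\cap B_s|-1$. From then on,
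\begin{equation}\label{eq:phi}
\phi(s,y)\ge0.
\end{equation}

\smallskip
\emph{Step 2: representatives.} Once all blocks are formed, define a stack $P_z$ of leaders at each node, from the root down. The stack at the root is empty. To obtain $P_z$ from $P_{z^-}$, first push the leaders that exit at $z$. Then let each vertex of $A_z$ that is not a witness pop one leader, as long as the stack is nonempty. Such a vertex \emph{represents} the leader it pops.

Each witness in $A_z$ accounts for a marked exit of a non-leader at $z$. Therefore
\begin{equation}\label{eq:stack}
|P_z|-|P_{z^-}|\le\rho(z)-|A_z|\quad\text{whenever }P_z\ne\emptyset.
\end{equation}
With~\eqref{eq:load}, induction gives $|P_z|+L(z)\le k$ for all $z$.

Let $a,\ell,s,y$ be as in Step 1. The leader $\ell$ is pushed at the node following $s$ on the path to $y$. If it were still in $P_y$, we would have $|P_y|>|P_s|$, and the stack would be nonempty at every node after $s$ on this path. But then~\eqref{eq:stack} and~\eqref{eq:phi} would give $|P_y|\le|P_s|$. So $\ell$ is popped on this path, which lies in $R_a$. Thus $a$ is adjacent to a representative of $\ell$.

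\smallskip
\emph{Step 3: coloring.} For a vertex $b$, let $\hat R_b$ be the union of $R_b$ and of the sets $R_{A_x}$ with $p_x=b$. This is a subtree with the same top node as $R_b$, and these sets $R_{A_x}$ avoid $R_b$. Form the following subtrees, called \emph{regions}:
\begin{itemize}
\item for each leader $\ell$, the union of $D_\ell$, the set $\{z:\ell\in P_z\}$, and the sets $\hat R_b$ of its representatives $b$;
\item for each witness $w$, the union of $\hat R_w$ and the sets $D_v$ with $w_v=w$;
\item for each vertex $b$ that is neither a representative nor a witness, the set $\hat R_b$.
\end{itemize}
A node $y$ lies in at most $k$ sets $R_b$ and in at most $k$ sets $R_{A_x}$. Since $|P_y|+L(y)\le k$, it lies in at most $3k$ regions. Color the regions with $3k$ colors so that intersecting regions differ, and give each vertex $b$ the color of the region into which $\hat R_b$ was put.

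The representatives of a leader $\ell$ are born at distinct, pairwise incomparable nodes, each lying at or below an exit of $\ell$. So their sets $\hat R_b$ are disjoint from one another and from $D_\ell$. Similarly, $D_v$ avoids $\hat R_{w_v}$. It follows that the coloring is proper. It also follows that, if $X$ is one of the sets $R_{A_x}$, $D_v$, $D_\ell$ used to build a region, then no vertex $b$ with $R_b\subseteq X$ sees the color of that region.

Consider finally two adjacent non-twin vertices. There are three cases.
\begin{enumerate}
\item They are born at different nodes, the lower one being $x$. The vertex born higher lies in $B_{x^-}\cap B_x$ and sees the color of $p_x$. The other one does not, by the choice $X=R_{A_x}$.
\item They lie in the same block. They are put on different sides by the procedure at some node $z_v$. The one in $B_{z_v}$ sees the color of $w_v$. The other one does not, by the choice $X=D_v$.
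\item They lie in different blocks of the same set $A_x$. Let $\ell$ be the leader of the block formed first. The vertex of the later block is adjacent to a representative of $\ell$. The other one does not see its color, by the choice $X=D_\ell$.
\end{enumerate}
In each case the two vertices are separated.
\end{proofof}

\end{document}
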